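\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wh}{\widehat}

\title{Functional canonical correlation without regularization:\\
limiting distribution and exact minimax rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, the optimal rate for estimating the unregularized principal canonical correlation of functional data is determined. The kurtosis is assumed to be bounded and the correlation to be separated from the rest of the spectrum. If the effective dimension at regularization level $\alpha$ is $O(\alpha^{-1/a})$ and regularization lowers the correlation by $O(\alpha^s)$, then the minimax rate is exactly $n^{-1/2}+(n^a\log^2n)^{-s}$. It is attained without knowledge of $a$ and $s$. For $as>1/2$, a fully data-driven estimator is asymptotically equivalent to the sample correlation of the unobservable canonical variates, and confidence intervals follow. The method combines an almost unbiased delta-method for analytic functions of covariance operators with analytic continuation in the regularization parameter.
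\end{abstract}

\section{Introduction}

This paper is concerned with inference about the principal canonical correlation $\rho$ of two random curves or, more generally, of two random elements of a Hilbert space. We determine when $\rho$ can be estimated at the rate $n^{-1/2}$, find the best rate in the remaining cases, and show how the data can choose the amount of regularization.

Leurgans \textit{et al.} (1993) showed that the sample analogue of $\rho$ is uninformative, and proved consistency of a smoothed version. Fukumizu \textit{et al.} (2007) proved consistency under Tikhonov regularization with a parameter $\alpha\to0$. Limiting distributions were obtained by Cupidon \textit{et al.} (2007), whose work is our starting point, by means of a delta-method for analytic functions of the sample covariance operator; see also King (2015). Their $\alpha$ is fixed and their limit is centered at a regularized correlation $\rho(\alpha)<\rho$, so it gives no confidence interval for $\rho$. They leave open both the case $\alpha\to0$ and the choice of $\alpha$. Optimal rates have since been found for the weight functions (Lian (2014), Zhou \textit{et al.} (2021)). Bias-corrected inference about the correlation is available for vectors of growing dimension (Tran and Li (2026)) and under sparsity (Laha \textit{et al.} (2021)). For functional data, we know of no determination of the optimal rate for $\rho$, or of the range in which root-$n$ inference is possible.

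Two exponents govern the answer. The exponent $a\geq1$ measures the decay of the eigenvalues of the covariance operator, and $s\in(0,1]$ is such that $\rho-\rho(\alpha)=O(\alpha^s)$. In Section~\ref{s5}, the minimax rate will be shown to be
\begin{equation}\label{rate}
r_n=n^{-1/2}+(n^a\log^2n)^{-s}.
\end{equation}
Root-$n$ estimation is thus possible if and only if $as\geq1/2$. In Section~\ref{s4} it is shown that, for $as>1/2$, one can do as well to first order as if the canonical variates were observed. This holds for any covariance spectrum when the canonical weight functions exist, and in many cases where they do not. The eigenfunctions are unknown throughout, and no spacing of the eigenvalues of the covariance operator is assumed.

The first tool, considered in Section~\ref{s3}, is a delta-method whose remainder has almost no bias. The estimator used there, a Taylor polynomial at a pilot value with its terms replaced by $U$-statistics, is that of Chang and Kuchibhotla (2026); it has predecessors in Zhou, Li and Zhang (2021) and Koltchinskii and Li (2023). The matrix applications of Chang and Kuchibhotla require a dimension $o(n/\log^2n)$. Our variance bound allows an effective dimension proportional to $n$, which is needed to reach (\ref{rate}).

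The second tool is analytic continuation of $\alpha\mapsto\rho(\alpha)$. The delta-method works for $\alpha$ down to the order $n^{-a}$, and continuation gains the further factor $\log^2n$. Related devices in linear regression are the polynomial approximations of Kong and Valiant (2018) and the contour integrals of ridge estimators of Lu (2026), who treats well-conditioned designs in proportional dimension. Here the spectrum accumulates at zero and the target is an eigenvalue, which is not linear in a resolvent.

Notation and assumptions are introduced in Section~\ref{s2}. The limiting variance is estimated in Section~\ref{s6}, and Section~\ref{s7} contains an example. The perturbation results are proved in the Appendix.

\section{Notation, definitions and assumptions}\label{s2}

Let $\HH=\HH_1\oplus\HH_2$ be an orthogonal sum of infinite-dimensional, separable real Hilbert spaces, with projections $\Pi_1,\Pi_2$. We observe independent copies $X_1,\ldots,X_n$ of a random element $X$ of $\HH$ with $\E\|X\|^2<\infty$. Its mean $\mu$ and covariance operator $\Sigma$ are unknown. For an operator $S$, write $S+\alpha$ for $S+\alpha I$, and put
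\[
B_S=\Pi_1S\Pi_1+\Pi_2S\Pi_2,\qquad A_S=S-B_S,\qquad B=B_\Sigma,\qquad A=A_\Sigma .
\]

\begin{definition}
For $\alpha>0$ and self-adjoint $S$ with $B_S+\alpha$ positive and invertible, let
\begin{equation}\label{ratio}
\rho(\alpha,S)=\sup_{f\neq0}\frac{\ip f{A_Sf}}{\ip f{(B_S+\alpha)f}} .
\end{equation}
We write $\rho(\alpha)=\rho(\alpha,\Sigma)$, $\rho=\lim_{\alpha\downarrow0}\rho(\alpha)$ and $\delta(\alpha)=\rho-\rho(\alpha)$.
\end{definition}

Optimizing over the scales of $\Pi_1f$ and $\Pi_2f$ shows that $\rho(\alpha)^2$ is the quantity studied by Cupidon \textit{et al.} (2007), and that $\rho$ is the supremum of the correlations between $\ip{f_1}X$ and $\ip{f_2}X$, $f_j\in\HH_j$.

By the Cauchy--Schwarz inequality, $|\ip f{Ag}|\leq\|B^{1/2}f\|\,\|B^{1/2}g\|$. Hence $\Sigma\leq2B$, and $A=B^{1/2}VB^{1/2}$ for a unique self-adjoint $V$ vanishing on $\ker B$. This correlation operator satisfies $\Pi_jV\Pi_j=0$ and $\|V\|=\rho$. It need not be compact.

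\begin{definition}
Fix $\kappa\geq3$, $0<\gamma<1$, $a\geq1$, $0<s\leq1$ and $D\geq6$. The class $\mathcal P$ consists of the distributions of $X$ for which
\begin{align}
&\E\ip f{X-\mu}^4\leq\kappa\ip f{\Sigma f}^2\quad\text{for all }f\in\HH,\label{K}\\
&Vu=\rho u\text{ for a unit vector }u,\text{ and }\ip g{Vg}\leq(\rho-\gamma)\|g\|^2\text{ for all }g\perp u,\label{G}\\
&N(\alpha):=\tr\Sigma(\Sigma+\alpha)^{-1}\leq D\alpha^{-1/a}\quad\text{for all }\alpha>0,\label{C}\\
&\delta(\alpha)\leq D\alpha^s\quad\text{for all }\alpha>0.\label{S}
\end{align}
\end{definition}

The distribution of $X$ will always belong to $\mathcal P$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on the five parameters and may change from line to line. Taking $g\in\HH_1$ in (\ref{G}) shows that $\rho\geq\gamma$.

\begin{remark}\label{rem}
Gaussian elements satisfy (\ref{K}) with $\kappa=3$. For suitable $D$, (\ref{C}) always holds with $a=1$, and it holds with $a>1$ if the $j$th eigenvalue of $\Sigma$ is $O(j^{-a})$. Substituting $f=(B+\alpha)^{-1}B^{1/2}u$ in (\ref{ratio}) gives $\delta(\alpha)\leq3\alpha\ip u{(B+\alpha)^{-1}u}$. So (\ref{S}) holds, for suitable $D$, if $u$ is in the range of $B^{s/2}$. For $s=1$, this range condition says that the canonical weight functions exist in $\HH$.
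\end{remark}

The variates themselves always exist. By (\ref{K}), the map $B^{1/2}f\mapsto\ip{\Pi_jf}{X-\mu}$ extends to a bounded linear map $\xi_j$ from $\HH_0=(\ker B)^\perp$ into $L^4$. The canonical variates $U_j=\sqrt2\,\xi_j(u)$ have mean $0$, variance $1$ and correlation $\rho$. Let
\begin{equation}\label{psi}
\psi(X)=U_1U_2-\tfrac12\rho\,(U_1^2+U_2^2),\qquad\sigma^2=\E\psi(X)^2 .
\end{equation}
This is the influence function of the ordinary sample correlation of $U_1$ and $U_2$.

Since $A$ is compact, $\rho(\alpha)$ has a maximizer $f_\alpha$. We normalize it so that
\begin{equation}\label{norm}
\ip f{(B+\alpha)f}=1,\qquad\ip{B^{1/2}f}u\geq0 .
\end{equation}

\begin{lemma}\label{l21}
The function $\delta$ is continuous and nondecreasing, and $\delta(t\alpha)\leq t\delta(\alpha)$ for $t\geq1$. Every $f$ satisfying (\ref{norm}) obeys
\begin{equation}\label{close}
\|B^{1/2}f-u\|^2+\alpha\|f\|^2\leq\frac2\gamma\,(\rho-\ip f{Af}).
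\end{equation}
For $f=f_\alpha$, the right-hand side equals $2\delta(\alpha)/\gamma$.
\end{lemma}

\begin{proof}
The function $1/\rho(\alpha)=\inf\{\ip f{(B+\alpha)f}:\ip f{Af}=1\}$ is concave and nondecreasing. Hence $\delta(t\alpha)/\rho(t\alpha)\leq t\delta(\alpha)/\rho(\alpha)$, and the first assertions follow. With $x=\ip{B^{1/2}f}u\in[0,1]$, (\ref{G}) gives $\ip f{Af}\leq\rho-\gamma(1-x^2)$. The left-hand side of (\ref{close}) equals $2-2x\leq2(1-x^2)$.
\end{proof}

\section{An almost unbiased delta-method for analytic functions of the covariance operator}\label{s3}

Let us equip the bounded operators on the complexification of $\HH$ with the norm
\[
\|S\|_\alpha=\|(\Sigma+\alpha)^{-1/2}S(\Sigma+\alpha)^{-1/2}\| .
\]
Complex inner products are linear in the second argument. Put $T_{il}=\frac12(X_i-X_l)\otimes(X_i-X_l)$. The average of the $T_{il}$, $i\neq l$, is the unbiased sample covariance operator $\wh\Sigma$. Note that $(X_1-X_2)/\sqrt2$ is centered, has covariance $\Sigma$, and satisfies (\ref{K}) because $(\kappa+3)/2\leq\kappa$. For a scalar function $\Phi$, an operator $S_0$ and an integer $m\geq1$, define
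\begin{equation}\label{U}
\wh\Phi=\sum_{j=0}^m\frac1{j!}\operatorname{ave}\,\Phi^{(j)}(S_0)[T_{i_1i_2}-S_0,\ldots,T_{i_{2j-1}i_{2j}}-S_0],
\end{equation}
where the average is over all choices of $2j$ distinct indices.

\begin{theorem}\label{t31}
Let $\Phi$ be analytic with $|\Phi|\leq M$ on $\{\|S-\Sigma\|_\alpha<r\}$, and let $S_0$ be nonrandom with $\|S_0-\Sigma\|_\alpha\leq r/8$. There are $c,C$, depending only on $\kappa$ and $r$, such that $N(\alpha)+m\leq cn$ implies
\begin{align}
\E|\Phi'(\Sigma)(\wh\Sigma-\Sigma)|^2&\leq CM^2/n,\label{lin}\\
\E|\wh\Phi-\Phi(\Sigma)-\Phi'(\Sigma)(\wh\Sigma-\Sigma)|^2&\leq CM^2\Bigl\{4^{-m}+\frac{N(\alpha)+m}{n^2}\Bigr\}.\label{rest}
\end{align}
\end{theorem}

\begin{proof}
Let us conjugate all operators with $(\Sigma+\alpha)^{-1/2}$, so that $\|\cdot\|_\alpha$ becomes the operator norm. Then $\Sigma$ becomes an operator $\Gamma\leq I$ of trace $N=N(\alpha)$, and $T_{12}-\Sigma$ becomes $Z=Y\otimes Y-\Gamma$, where $Y$ is centered, has covariance $\Gamma$ and kurtosis at most $\kappa$.

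Two moment bounds will be needed. On compact operators, a bounded linear functional $\Lambda$ has the form $\sum_kt_k\ip{g_k}{\cdot\,h_k}$, with unit vectors $g_k,h_k$ and $\sum|t_k|\leq\|\Lambda\|$. Since $\E|\ip gY|^4\leq\kappa$ also for complex unit vectors $g$, Minkowski's inequality gives
\begin{equation}\label{weak}
\E|\Lambda Z|^2\leq\kappa\|\Lambda\|^2 .
\end{equation}
Next, let $G$ be a centered Gaussian self-adjoint Hilbert--Schmidt operator with the same covariance as $Z$. For $f,g$ in the unit ball of $\HH$,
\[
\E(\ip f{Gf}-\ip g{Gg})^2\leq\E\ip{f-g}Y^2\ip{f+g}Y^2\leq4\kappa\|\Gamma^{1/2}(f-g)\|^2 .
\]
The Sudakov--Fernique inequality, applied to $G$ and $-G$, yields $\E\|G\|\leq4\sqrt{\kappa N}$. As $\E\ip f{Gf}^2\leq\kappa$, Gaussian concentration (Ledoux and Talagrand (1991), Chapter~3) then gives
\begin{equation}\label{strong}
\E\|G\|^{2l}\leq\{C(N+l)\}^l,\qquad l\geq1 .
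\end{equation}

Let $p$ be the Taylor polynomial of $\Phi$ of degree $m$ at $S_0$. By Cauchy's estimates,
\begin{equation}\label{taylor}
|p(S)-\Phi(S)|\leq M\sum_{j>m}(3/7)^j\leq M2^{-m}\qquad\text{for }\|S-\Gamma\|\leq r/4 .
\end{equation}
Hence $\|p'(S)\|\leq16M/r$ for $\|S-\Gamma\|\leq r/8$. Put $p_j=p^{(j)}(\Gamma)/j!$. Cauchy's estimate for $t\mapsto p'(\Gamma+tE)$ shows that
\begin{equation}\label{cauchy}
\|j\,p_j[\,\cdot\,,E,\ldots,E]\|\leq(16M/r)(8\|E\|/r)^{j-1}.
\end{equation}

Let $\wh\Phi^\circ$ be the version of (\ref{U}) that uses only the $n'=\lfloor n/2\rfloor$ independent operators $T_{12},T_{34},\ldots$, written as $\Gamma+Z_1,\ldots,\Gamma+Z_{n'}$. It is the $U$-statistic whose kernel is the unique symmetric multi-affine function of $m$ arguments that equals $p$ on the diagonal. Expanding this kernel at $\Gamma$ gives
\begin{equation}\label{hoeff}
\wh\Phi^\circ=\sum_{j=0}^m\binom{n'}j^{-1}\sum_{i_1<\cdots<i_j}p_j[Z_{i_1},\ldots,Z_{i_j}].
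\end{equation}
The terms are orthogonal, and the $j$th has second moment $\binom{n'}j^{-1}\E|p_j[Z_1,\ldots,Z_j]|^2$.

Let $l=j-1\geq1$. By multilinearity, the last expectation is unchanged if $Z_2,\ldots,Z_j$ are replaced, one at a time, by independent copies $G_1,\ldots,G_l$ of $G$. With independent random signs $\epsilon_i$ and $G_\epsilon=\sum\epsilon_iG_i$, polarization gives
\[
l!\,p_j[Z,G_1,\ldots,G_l]=\E_\epsilon\,\epsilon_1\cdots\epsilon_l\,p_j[Z,G_\epsilon,\ldots,G_\epsilon].
\]
For fixed signs, $G_\epsilon$ is distributed as $\sqrt l\,G$. Using $l^l\leq e^ll!$, then (\ref{weak}) conditionally on $G$, and finally (\ref{cauchy}) and (\ref{strong}), we obtain
\[
\E|p_j[Z_1,\ldots,Z_j]|^2\leq\frac{e^l}{l!}\,\E|p_j[Z,G,\ldots,G]|^2\leq\frac{CM^2}{j!}\{C(N+m)\}^{j-1}.
\]
Since $\binom{n'}j^{-1}\leq j!\,(2/n')^j$, the terms with $j\geq2$ in (\ref{hoeff}) have total second moment at most $CM^2(N+m)/n^2$ when $c$ is small.

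The other two terms are $p(\Gamma)+p'(\Gamma)\bar Z$, where $\bar Z$ is the mean of the $Z_i$. By (\ref{taylor}) and (\ref{weak}), replacing $p$ by $\Phi$ in them costs $CM^24^{-m}$ in second moment. This proves (\ref{lin}) and (\ref{rest}) with $\wh\Phi^\circ$ and $\bar Z$ in place of $\wh\Phi$ and $\wh\Sigma-\Sigma$. It remains to average over all permutations of the sample and apply Jensen's inequality.
\end{proof}

To use the theorem, $\alpha$ and $S_0$ must be found from the data. Let $\nu=\lfloor n/6\rfloor$, and let $Y_1,\ldots,Y_{2\nu}$ be independent copies of $(X_1-X_2)/\sqrt2$. For $0<\eta<1$, put $d=\lfloor\eta^4\nu/2\rfloor$ and let $Q$ be the projection onto $\{Y_1,\ldots,Y_d\}^\perp$. Define
\begin{align}
\wh\alpha&=e^{-\nu}+\frac2{d(\nu-d)}\sum_{i=d+1}^\nu\|QY_i\|^2,\label{alpha}\\
q(f)&=\sup_{\tau\geq0}\Bigl\{\frac1\nu\sum_{i=\nu+1}^{2\nu}\min(\ip f{Y_i}^2,\tau)-\eta^2\tau\Bigr\}.\label{q}
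\end{align}
Fix a sequence that is norm dense in the nonnegative compact operators on $\HH$. Let $\wh S$ be its first member that comes within $\eta$ of the infimum, over the sequence, of
\begin{equation}\label{crit}
\sup_{f\neq0}\frac{|q(f)-\ip f{Sf}|}{q(f)+\wh\alpha\|f\|^2}.
\end{equation}
The statistic $q(f)$ is a trimmed mean. Fitting an operator to trimmed quadratic forms is a known method of robust covariance estimation; see Oliveira and Rico (2024).

\begin{lemma}\label{l31}
Let $1/\log n\leq\eta\leq1/(2\kappa+28)$. For large $n$, with probability at least $1-C/n$,
\begin{equation}\label{good}
N(\wh\alpha)\leq\eta^4\nu,\qquad\wh\alpha\leq C(\eta^4n)^{-a},\qquad\|\wh S-\Sigma\|_{\wh\alpha}\leq(4\kappa+58)\eta .
\end{equation}
\end{lemma}

\begin{proof}
For a sample of $l$ of the $Y_i$, let $\Delta(\beta,\tau)$ be the supremum, over $\ip f{(\Sigma+\beta)f}=1$, of the absolute deviation of the empirical mean of $\min(\ip f{Y}^2,\tau)$ from its expectation. By (\ref{K}), this expectation lies between $\ip f{\Sigma f}-\kappa/\tau$ and $\ip f{\Sigma f}$. The function $\min(x^2,\tau)$ is $2\sqrt\tau$-Lipschitz. Symmetrization, the contraction principle (Ledoux and Talagrand (1991), Theorem~4.12) and the bounded differences inequality therefore give
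\begin{equation}\label{emp}
\mathbb P\bigl\{\Delta(\beta,\tau)>8\sqrt{\tau N(\beta)/l}+x\bigr\}\leq\exp(-2lx^2/\tau^2).
\end{equation}

Given $Q$, the variables $\|QY_i\|^2$, $i>d$, have mean $t=\tr Q\Sigma$ and second moment at most $\kappa t^2$. With probability at least $1-C/n$, their average is in $[t/2,3t/2]$. Then $\wh\alpha\geq t/d$, so that $N(\wh\alpha)\leq d+t/\wh\alpha\leq2d\leq\eta^4\nu$.

By (\ref{C}), there is $\beta\leq Cd^{-a}$ with $8\sqrt{4\kappa N(\beta)/d}\leq1/8$. Put $\Sigma_d=d^{-1}\sum_{i\leq d}Y_i\otimes Y_i$, and use (\ref{emp}) with $l=d$, $\tau=4\kappa$ and $x=1/8$. With probability at least $1-e^{-cd}$, we get $\Sigma_d+\beta\geq\frac12(\Sigma+\beta)$, and hence
\[
Q\leq\beta(\Sigma_d+\beta)^{-1}\leq2\beta(\Sigma+\beta)^{-1}.
\]
Thus $t\leq2\beta N(\beta)\leq2\beta d$ and $\wh\alpha\leq e^{-\nu}+6\beta$.

Finally, let us condition on $Y_1,\ldots,Y_\nu$. By (\ref{emp}), with probability at least $1-2e^{-\nu\eta^6/2}$, we have $\Delta(\wh\alpha,\tau)\leq13\eta$ for both $\tau=1/\eta$ and $\tau=2/\eta^2$. Let $\ip f{(\Sigma+\wh\alpha)f}=1$. The first value of $\tau$ gives $q(f)\geq\ip f{\Sigma f}-(\kappa+14)\eta$. The expression in braces in (\ref{q}) is concave in $\tau$, vanishes at $0$ and is negative at $2/\eta^2$. Its supremum is therefore attained below $2/\eta^2$, so $q(f)\leq\ip f{\Sigma f}+13\eta$. By homogeneity,
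\[
|q(f)-\ip f{\Sigma f}|\leq(\kappa+14)\eta\,\ip f{(\Sigma+\wh\alpha)f}\qquad\text{for all }f.
\]
The denominator in (\ref{crit}) is thus between $\frac12$ and $\frac32$ times $\ip f{(\Sigma+\wh\alpha)f}$. So (\ref{crit}) is at most $(2\kappa+28)\eta$ at $\Sigma$, and at most $(2\kappa+29)\eta$ at $\wh S$. The triangle inequality completes the proof.
\end{proof}

\section{Asymptotics for the unregularized correlation and variates}\label{s4}

Let us first construct analytic functions of $\Sigma$ that approximate $\rho$ better than $\rho(\alpha)$ does. Two classical devices will be used, the re-expansion of a power series by conformal mapping and Jackson's kernel. The map
\[
z(\zeta)=\alpha\Bigl(\frac{1-\zeta}{1+\zeta}\Bigr)^2
\]
takes the unit disc onto $\mathbb C\setminus(-\infty,0]$. Let $H_j(S)$ be the $j$th Taylor coefficient of $\rho(z(\zeta),S)$ at $\zeta=0$. For an integer $k\geq1$, let $\mathcal J_k$ be the probability density on $[-\pi,\pi]$ proportional to $\{\sin(k\theta/2)/\sin(\theta/2)\}^8$, and put
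\begin{equation}\label{Phi}
\Phi_{\alpha,k}(S)=\sum_{j=0}^{4(k-1)}H_j(S)\,(1-1/k)^j\int_{-\pi}^\pi\cos(j\theta)\mathcal J_k(\theta)\,d\theta .
\end{equation}
In particular, $\Phi_{\alpha,1}(S)=\rho(\alpha,S)$. From now on, $r=\gamma/100$.

\begin{lemma}\label{l41}
There are $c$, $C$ and $L\geq2$, depending only on $\gamma$, with the following property. If $k^4\delta(\alpha)\leq c$, then $\Phi_{\alpha,k}$ is analytic and bounded by $L^k$ on $\{\|S-\Sigma\|_\alpha<r\}$, and
\begin{equation}\label{bias}
|\Phi_{\alpha,k}(\Sigma)-\rho|\leq C\delta(\alpha/k^2).
\end{equation}
\end{lemma}

\begin{proof}
For $|\zeta|\leq r/8$, we have $|z(\zeta)-\alpha|<r\alpha$. By Theorem~\ref{tA1}, $H_j$ is therefore analytic and bounded by $2(8/r)^j$. This gives the first assertion.

The function $\omega(z)=\cos(\frac12\arg z)$ of Theorem~\ref{tA2} satisfies
\[
\omega(z(\zeta))=\frac{1-|\zeta|^2}{|1-\zeta|\,|1+\zeta|}.
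\]
On the disc $|\zeta|\leq1-1/k$, we have $\omega\geq1/(2k)$ and $\delta(|z|)\leq\delta(4k^2\alpha)\leq4k^2\delta(\alpha)$. For small $c$, Theorem~\ref{tA2} shows that $H(\zeta)=\rho(z(\zeta))$ is analytic near this disc. Its Taylor coefficients are the $H_j(\Sigma)$, and $\mathcal J_k$ is an even trigonometric polynomial of degree $4(k-1)$. Hence
\[
\Phi_{\alpha,k}(\Sigma)=\int_{-\pi}^\pi H\bigl((1-1/k)e^{i\theta}\bigr)\mathcal J_k(\theta)\,d\theta .
\]
Put $v=1+k|\theta|$ and $\zeta=(1-1/k)e^{i\theta}$. Then $|1-\zeta|\leq v/k$ and $1/v\leq|1+\zeta|\leq2$, so that $|z|\leq\alpha v^4/k^2$ and $\omega\geq1/(2v)$. Theorem~\ref{tA2} and Lemma~\ref{l21} give $|H(\zeta)-\rho|\leq Cv^5\delta(\alpha/k^2)$. Since $\mathcal J_k(\theta)\leq Ckv^{-8}$, integration yields (\ref{bias}).
\end{proof}

We can now define the estimators. Split the sample into three parts whose sizes differ by at most one. Compute $\wh\alpha$ from the first part and $\wh S$ from the second, taking as the $Y_i$ the differences of disjoint pairs divided by $\sqrt2$. From the third part compute (\ref{U}), with $\Phi=\Phi_{\wh\alpha,k}$, $S_0=\wh S$ and $m=\lceil\log_2n\rceil$. Let $\wh\rho(\eta,k)$ be the average of the results over the three cyclic orders of the parts. Only derivatives of (\ref{ratio}) at $(\wh\alpha,\wh S)$ are involved, so this is a statistic. It is set to $0$ when it is undefined.

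Fix $\eta_0$, depending only on $\kappa$ and $\gamma$, so small that for $\eta\leq\eta_0$ and large $n$, Lemma~\ref{l31} applies and (\ref{good}) implies the conditions of Theorem~\ref{t31} on $S_0$ and $N(\alpha)+m$. Let $\Omega_n$ be the event that (\ref{good}) holds for all three orders, so that $\mathbb P(\Omega_n^c)\leq C/n$. Let $1/\log n\leq\eta\leq\eta_0$ and $k\leq\log n$. For large $n$, (\ref{S}) and (\ref{good}) guarantee the condition of Lemma~\ref{l41}. Applying Theorem~\ref{t31} conditionally, for each order separately, we find that on $\Omega_n$
\begin{equation}\label{dec}
\wh\rho(\eta,k)-\rho=b_k+\varepsilon_k,\qquad|b_k|\leq C\{(\eta^4n)^ak^2\}^{-s},\qquad\E\,\varepsilon_k^2\mathbf 1_{\Omega_n}\leq CL^{2k}/n .
\end{equation}

The estimator $\wh\rho=\wh\rho(1/\log n,1)$ involves none of the parameters of $\mathcal P$.

\begin{theorem}\label{t41}
If $as>1/2$, then, uniformly over $\mathcal P$,
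\begin{equation}\label{clt}
\wh\rho-\rho=\frac1n\sum_{i=1}^n\psi(X_i)+o_p(n^{-1/2}).
\end{equation}
In particular, $\sqrt n(\wh\rho-\rho)\stackrel d\to N(0,\sigma^2)$ for each distribution in $\mathcal P$.
\end{theorem}

\begin{proof}
Let us fix one of the three orders and condition on its first two parts, assuming (\ref{good}). Write $\alpha=\wh\alpha$. The bias is $\delta(\alpha)\leq C(n/\log^4n)^{-as}=o(n^{-1/2})$, and the right-hand side of (\ref{rest}) is $o(1/n)$. By (\ref{der}), the linear term is
\[
\ip{f_\alpha}{(A_E-\rho(\alpha)B_E)f_\alpha},\qquad E=\wh\Sigma-\Sigma,
\]
where $\wh\Sigma$ is computed from the third part. This is a linear combination of the errors of the sample variances and covariance of $\xi_1(B^{1/2}f_\alpha)$ and $\xi_2(B^{1/2}f_\alpha)$.

The sample covariance of two variables $\xi,\xi'$ has variance at most $C\|\xi\|_{L^4}^2\|\xi'\|_{L^4}^2/n$. By (\ref{close}), replacing $B^{1/2}f_\alpha$ by $u$ and $\rho(\alpha)$ by $\rho$ therefore changes the linear term by a quantity with second moment $O(\delta(\alpha)/n)$. The result is the mean of $\psi(X_i)$ over the third part, up to $O_p(1/n)$ from centering at the sample means. Averaging over the three orders gives (\ref{clt}).
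\end{proof}

Taking $a=s=1$ in Remark~\ref{rem} yields the following.

\begin{corollary}
If (\ref{K}) and (\ref{G}) hold and the canonical weight functions exist in $\HH$, then $\sqrt n(\wh\rho-\rho)\stackrel d\to N(0,\sigma^2)$, whatever the eigenvalues of $\Sigma$.
\end{corollary}

Let us turn to the variates. They are determined by the loading $\ell=B^{1/2}u$, which always belongs to $\HH$ and has components $\Pi_j\ell=\E\,U_j\Pi_jX/\sqrt2$. Since the sign of $\ell$ is not identified, we estimate $\ip h\ell^2$ for a fixed $h\in\HH$. Let $\wh\Psi$ be defined like $\wh\rho$, but with the function $\Psi_\alpha$ of Theorem~\ref{tA1} in place of $\Phi_{\alpha,1}$. Let $g=(\rho-V)^+B^{1/2}h$, where $^+$ denotes the Moore--Penrose inverse, and put
\[
\psi_h=\xi_1(u)\xi_2(g)+\xi_2(u)\xi_1(g)+\sum_{j=1}^2\xi_j(u)\,\xi_j\bigl(B^{1/2}h-\tfrac12\ip h\ell u-\rho g\bigr).
\]

\begin{theorem}\label{t42}
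If $as>1$, then, for each distribution in $\mathcal P$,
\[
\sqrt n\bigl(\wh\Psi-\ip h\ell^2\bigr)\stackrel d\to N\bigl(0,\,4\ip h\ell^2\operatorname{Var}\psi_h\bigr).
\]
\end{theorem}

\begin{proof}
We argue as for Theorem~\ref{t41}. By (\ref{close}), $\ell_\alpha=(B+\alpha)f_\alpha$ is within $O(\delta(\alpha)^{1/2})=o(n^{-1/2})$ of $\ell$. The bias is therefore negligible, and so is the remainder (\ref{rest}). The linear term is given by (\ref{der2}), so it suffices to show that $B^{1/2}g_\alpha\to g$ as $\alpha\to0$.

In the notation of the Appendix, $B^{1/2}J$ converges strongly to the projection onto $\HH_0$, and hence $V_\alpha\to V$ strongly. By (\ref{close}), $u_\alpha=J^{-1}f_\alpha\to u$. In the identity
\[
(\rho(\alpha)-V_\alpha)^+=(\rho(\alpha)-V_\alpha+u_\alpha\otimes u_\alpha)^{-1}-u_\alpha\otimes u_\alpha,
\]
the operator being inverted is at least $\gamma/2$. The left-hand side thus converges strongly to $(\rho-V)^+$. Since $J^{-1}h\to B^{1/2}h$ and $g\in\HH_0$, the claim follows.
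\end{proof}

\section{The minimax rate}\label{s5}

\begin{theorem}\label{t51}
With $r_n$ as in (\ref{rate}) we have, for large $n$,
\[
c\,r_n^2\leq\inf_{\widetilde\rho}\,\sup_{\mathcal P}\,\E(\widetilde\rho-\rho)^2\leq C\,r_n^2,
\]
where the infimum is over all estimators. The lower bound already holds for the Gaussian members of $\mathcal P$, in the stronger form $\inf_{\widetilde\rho}\sup\mathbb P(|\widetilde\rho-\rho|\geq cr_n)\geq c$.
\end{theorem}

\begin{proof}[Proof of the upper bound]
Let $\wh\rho_k$ be $\wh\rho(\eta_0,k)$ truncated to $[0,1]$. By (\ref{dec}), its mean squared error is at most $C(n^ak^2)^{-2s}+CL^{2k}/n$. If $as\geq1/2$, take $k=1$. Otherwise take $k=\lfloor(1/2-as)\log n/(2\log L)\rfloor$, for which $L^{2k}/n\leq n^{-1/2-as}=o(r_n^2)$.
\end{proof}

For the lower bound, precision matrices with spikes in random directions will be used, as in Lu (2026). The priors below are chosen so that the mixture densities can be computed exactly.

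\begin{proof}[Proof of the lower bound]
Bivariate normal distributions with unit variances and correlation in $[\gamma,1)$, with one coordinate in each $\HH_j$, belong to $\mathcal P$. Comparing the correlations $\gamma$ and $\gamma+cn^{-1/2}$ settles the case $as\geq1/2$. Let us now assume $as<1/2$ and put
\[
d=9n,\qquad k=\lceil5\log n\rceil,\qquad\lambda=d^{-a},\qquad\epsilon=c_0(\lambda/k^2)^s,
\]
where $c_0$ is a small constant. Then $\epsilon\asymp r_n$ and $n^{-1/2}=o(\epsilon)$.

\emph{The priors.} Let $\theta_j=\{2k/(2j-1)\}^2\geq1$ for $1\leq j\leq k$, and consider the partial fraction expansion
\begin{equation}\label{pf}
\prod_{j=1}^k\frac1{1+\theta_jx}=\sum_{j=1}^k\frac{c_j}{1+\theta_jx},\qquad\frac1{c_j}=\prod_{i\leq k,\,i\neq j}\Bigl\{1-\frac{(2j-1)^2}{(2i-1)^2}\Bigr\}.
\end{equation}
Clearly $\sum c_j=1$. By the product formula for the cosine, the last product, extended over all $i\neq j$, has modulus $\pi(2j-1)/4$. The added factors lie in $(0,1)$, so $|c_j|\leq2/j$. Put $w_j^\pm=\epsilon\max(\pm c_j,0)$ and $w^\pm=\sum_jw_j^\pm$. Then $w^+-w^-=\epsilon$ and $w^\pm\to0$.

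For $e=(e_1,\ldots,e_k)\in(\mathbb R^d)^k$ and either sign, let $(y,x)\in\mathbb R\times\mathbb R^d$ have the Gaussian density proportional to $\exp(-\mathcal Q_e^\pm/2)$, where
\[
\mathcal Q_e^\pm(y,x)=y^2+\|x\|^2+\sum_{j=1}^k\chi_j^2,\qquad\chi_j=\theta_j^{1/2}\ip{e_j}x-(w_j^\pm)^{1/2}y .
\]
As $\mathcal Q_e^\pm$ is the squared length of $(y,x,\chi_1,\ldots,\chi_k)$, the covariance matrix of this vector is a projection, and so is at most $I$. Let $x_0$ be an independent standard normal variable. In fixed orthonormal coordinates, set
\[
\Pi_1X=(x_0,\sqrt\lambda\,x),\qquad\Pi_2X=\widetilde y=\gamma x_0+\sqrt{1-\gamma^2}\,y .
\]
Give $e$ the prior density proportional to $(\det\mathcal Q_e^\pm)^{-n/2}\exp(-\frac d2\sum\|e_j\|^2)$. This function is integrable because $\det\mathcal Q_e^\pm\geq1$.

\emph{The mixtures.} Let $\mathbf y\in\mathbb R^n$ and the $n\times d$ matrix $\mathbf x$ contain the sample, and put $K=\mathbf x\mathbf x^\top/d$. The determinant in the prior cancels that in the likelihood. The joint density of $(e,\mathbf y,\mathbf x)$ is thus proportional to
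\begin{equation}\label{joint}
\exp\Bigl[-\tfrac12\|\mathbf y\|^2-\tfrac d2\tr K-\tfrac12\sum_j\bigl\{\|\theta_j^{1/2}\mathbf xe_j-(w_j^\pm)^{1/2}\mathbf y\|^2+d\|e_j\|^2\bigr\}\Bigr].
\end{equation}
The integral over $e_j$ contributes a constant times
\[
\det(I+\theta_jK)^{-1/2}\exp\{-\tfrac12w_j^\pm\,\mathbf y^\top(I+\theta_jK)^{-1}\mathbf y\}.
\]
By (\ref{pf}), the ratio of the two marginal densities of $(\mathbf y,\mathbf x)$ is therefore
\begin{equation}\label{lr}
C_n\exp\Bigl\{-\frac\epsilon2\,\mathbf y^\top\prod_{j=1}^k(I+\theta_jK)^{-1}\mathbf y\Bigr\},
\end{equation}
with $C_n$ nonrandom.

Let $\mathcal A=\{K\geq I/4,\ \|\mathbf y\|^2\leq2n\}$. Given $e$, the component of $x$ orthogonal to all the $e_j$ is standard normal. The least singular value of an $n\times(d-k)$ standard normal matrix is at least $\sqrt{d-k}-\sqrt n-t$ with probability at least $1-e^{-t^2/2}$ (Davidson and Szarek (2001), Theorem~II.13). Also $\E y^2\leq1$. Hence $\mathbb P(\mathcal A)\to1$, uniformly in $e$ and for both signs. On $\mathcal A$, the exponent in (\ref{lr}) has modulus at most $\epsilon n(5/4)^{-k}\leq\epsilon$. It follows that $C_n\to1$ and that the total variation distance between the two mixtures tends to zero. The same then holds for the mixtures of the distributions of $X_1,\ldots,X_n$.

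\emph{Membership of $\mathcal P$.} By (\ref{joint}), $e_j$ is normal given the data, with covariance at most $I/d$. Its mean minimizes the expression in braces, so comparison with $e_j=0$ bounds its squared length by $w_j^\pm\|\mathbf y\|^2/d$. This is $o(1)$ on $\mathcal A$. Thus $\max_j\|e_j\|\leq2$ with prior probability tending to one. Let us show that every such $e$ gives a member of $\mathcal P$. The signs are omitted.

Condition (\ref{K}) is clear. Let $v=\E\widetilde y^2$. Since $\operatorname{Var}(y\,|\,x)=1/(1+w)$, we have $1/2\leq v\leq1$, and so $\rho\geq\operatorname{Corr}(x_0,\widetilde y)\geq\gamma$. The nonzero eigenvalues of $V$ are $\pm\rho$ and are simple, which gives (\ref{G}). Because $\Sigma\leq2B$ and $t/(t+\alpha)\leq(t/\alpha)^{1/a}$,
\[
N(\alpha)\leq2(2+d\lambda^{1/a})\alpha^{-1/a}=6\alpha^{-1/a},
\]
which gives (\ref{C}).

To verify (\ref{S}), put $\mathcal E(\alpha)=\min_f\{\E(\widetilde y-\ip f{\Pi_1X})^2+\alpha\|f\|^2\}$. Then $\rho(\alpha)^2=\{v-\mathcal E(\alpha)\}/(v+\alpha)$, so that
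\begin{equation}\label{dl}
\delta(\alpha)\leq\frac{\rho^2-\rho(\alpha)^2}\rho=\frac{\rho^2\alpha+\mathcal E(\alpha)-\mathcal E(0)}{\rho\,(v+\alpha)}.
\end{equation}
We have $\E(y\,|\,x)=(1+w)^{-1}\sum_j(\theta_jw_j)^{1/2}\ip{e_j}x$. Put $t=\alpha k^2/\lambda$, and take for $f$ the regression vector of $\widetilde y$ with the terms $j\leq t$ of this sum deleted. The deleted terms add up to $\sum_{j\leq t}(w_j^{1/2}\chi_j+w_jy)$, which has variance at most $2\sum_{j\leq t}w_j\leq C\epsilon\log(1+t)$. Since $(\theta_jw_j)^{1/2}\leq Ck\epsilon^{1/2}j^{-3/2}$, the penalty is at most
\[
\gamma^2\alpha+C\epsilon t\Bigl(\sum_{j>t}j^{-3/2}\Bigr)^2\leq\gamma^2\alpha+C\epsilon\min(t,1).
\]
Consequently,
\[
\mathcal E(\alpha)-\mathcal E(0)\leq\gamma^2\alpha+C\epsilon t^s=\gamma^2\alpha+Cc_0\alpha^s,
\]
with $C$ independent of $c_0$. For small $c_0$, (\ref{dl}) gives $\delta(\alpha)\leq4\alpha+\alpha^s$. This proves (\ref{S}) for $\alpha\leq1$, and (\ref{S}) is trivial for $\alpha>1$.

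\emph{Separation.} The quantity
\[
(1-\rho^2)v=\mathcal E(0)=(1-\gamma^2)/(1+w^\pm)
\]
does not depend on $e$, and its two values differ by at least $(1-\gamma^2)\epsilon/2$. The sample second moment $\wh v$ of $\widetilde y$ satisfies $\wh v-v=o_p(\epsilon)$, uniformly in $e$. Given an estimator $\widetilde\rho$, which we may take to lie in $[0,1]$, let us choose the sign whose value is closer to $(1-\widetilde\rho^2)\wh v$. Outside an event of vanishing probability, this choice is correct whenever $|\widetilde\rho-\rho|\leq(1-\gamma^2)\epsilon/10$. The two error probabilities of any test between the mixtures add up to $1-o(1)$. Some Gaussian member of $\mathcal P$ must therefore have
\[
\mathbb P\{|\widetilde\rho-\rho|>(1-\gamma^2)\epsilon/10\}\geq1/2-o(1).\qedhere
\]
\end{proof}

The order $k$ can be chosen from the data by the method of Lepski (1990). Put $\tau_k=(2L)^k/\sqrt n$. Let $\wh k$ be the least $k\leq\log n$ such that $|\wh\rho_k-\wh\rho_l|\leq2\tau_l$ whenever $k<l\leq\log n$. The estimator $\wh\rho_{\wh k}$ depends on $\kappa$ and $\gamma$ only.

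\begin{theorem}\label{t52}
For all $a$, $s$ and $D$, we have $\wh\rho_{\wh k}-\rho=O_p(r_n)$, uniformly over $\mathcal P$.
\end{theorem}

\begin{proof}
Let $k^*$ be the least $k$ for which the bound on $|b_k|$ in (\ref{dec}) is at most $\tau_k/2$. Either $k^*=1$ or, by minimality, $\tau_{k^*}\leq C(n^ak^{*2})^{-s}$. Moreover, $k^*\geq c\log n$ if $as<1/2$. In all cases, $\tau_{k^*}\leq Cr_n$.

Fix $j\geq1$. For large $n$, we have $\tau_{k^*+j}<1$ and hence $k^*+j\leq\log n$. By (\ref{dec}) and Chebyshev's inequality, $|\wh\rho_l-\rho|\leq\tau_l$ for all $k^*+j\leq l\leq\log n$, with probability at least $1-C4^{-j}-C/n$. On this event, $\wh k\leq k^*+j$ and $|\wh\rho_{\wh k}-\rho|\leq3\tau_{k^*+j}\leq C(2L)^jr_n$.
\end{proof}

\section{Estimation of the limiting variance}\label{s6}

For Gaussian data, $\sigma^2=(1-\rho^2)^2$. This is the information bound for the correlation of a bivariate normal distribution with unknown variances. When $\rho<1$ and $as>1/2$, Fisher's transformation applies unchanged:
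\[
\sqrt n\,(\operatorname{artanh}\wh\rho-\operatorname{artanh}\rho)\stackrel d\to N(0,1).
\]

In general, $\sigma^2$ has to be estimated. Take one of the three orders used for $\wh\rho$, and let $\wh f$ be a maximizer in (\ref{ratio}) at $(\wh\alpha,\wh S)$. For $X_i$ in the third part, let $\wh U_{ij}$ be the score $\ip{\Pi_j\wh f}{X_i}$, standardized by its sample mean and standard deviation. Let $\wh\sigma^2$ be the mean of $\{\wh U_{i1}\wh U_{i2}-\frac12\wh\rho\,(\wh U_{i1}^2+\wh U_{i2}^2)\}^2$ over that part.

\begin{corollary}
If $as>1/2$, then $\sqrt n(\wh\rho-\rho)/\wh\sigma\stackrel d\to N(0,1)$ for each distribution in $\mathcal P$ with $\sigma>0$.
\end{corollary}

\begin{proof}
Under (\ref{good}), the ratios in (\ref{ratio}) at $(\wh\alpha,\wh S)$ and $(\wh\alpha,\Sigma)$ differ by $O(1/\log n)$, uniformly in $f$; see (\ref{blocks}). The population ratio at $\wh f$ thus tends to $\rho$. If $\wh f$ is normalized as in (\ref{norm}), which does not affect $\wh\sigma$, then (\ref{close}) shows that $\sqrt2\,\xi_j(B^{1/2}\wh f)\to U_j$ in $L^4$, conditionally on the first two parts. By Markov's inequality and the law of large numbers, the mean of $\{\wh U_{ij}-U_j(X_i)\}^4$ tends to zero in probability. H\"older's inequality and the law of large numbers now give $\wh\sigma^2\to\sigma^2$ in probability.
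\end{proof}

\section{Example and some remarks}\label{s7}

Cupidon \textit{et al.} (2007) illustrate their theory with two dependent Brownian motions. Let us consider any jointly Gaussian pair $W_1,W_2$ of standard Brownian motions on $[0,1]$ that satisfies (\ref{G}). Each has eigenvalues $\lambda_m=\{(m-1/2)\pi\}^{-2}$, so $a=2$. The variates are Wiener integrals $U_j=\int g_j\,dW_j$. If $g_{jm}$ are the coefficients of $g_j$ in the basis $\sqrt2\cos((m-1/2)\pi t)$, then Remark~\ref{rem} gives
\[
\delta(\alpha)\leq\frac32\sum_{j,m}\frac{\alpha\,g_{jm}^2}{\lambda_m+\alpha}.
\]
Theorem~\ref{t41} therefore applies as soon as $\sum_mm^{2s}g_{jm}^2<\infty$ for some $s>1/4$, whereas weight functions exist only if this holds for $s=1$.

For instance, the variates may be the endpoints $W_1(1)$ and $W_2(1)$. The weights are then point masses, and no maximizer exists in $L^2$. Nevertheless, $|g_{jm}|\asymp1/m$, so (\ref{S}) holds with $s=1/2$ and $\wh\rho$ has the classical normal limit. For $a=2$, the threshold in Theorem~\ref{t51} is $s=1/4$, the value familiar from quadratic functionals of a density (Bickel and Ritov (1988)).

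Some limitations should be noted. At $as=1/2$, the root-$n$ rate has been established but a limiting distribution has not. The condition $as>1$ in Theorem~\ref{t42} is not claimed to be necessary. The estimators were designed for their statistical properties: the pilot $\wh S$ and the $U$-statistics of order $\log n$ are expensive to compute, and the numerical constants have not been tuned for moderate samples.

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\section*{Appendix: Perturbation theory for the regularized correlation}

Let us write $J=(B+\alpha)^{-1/2}$ and $V_\alpha=JAJ$. The first result rests on the standard theory of isolated eigenvalues (Kato (1966), Chapter~VII). What matters is that its radius does not depend on $\alpha$.

\begin{theorem}\label{tA1}
Let $\delta(\alpha)\leq\gamma/2$ and $r=\gamma/100$. Then $\rho(z,S)$ extends analytically to $|z-\alpha|<r\alpha$, $\|S-\Sigma\|_\alpha<r$, where it is bounded by $2$. Its derivative in $S$ at $(\alpha,\Sigma)$, in a real self-adjoint direction $E$, is
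\begin{equation}\label{der}
\ip{f_\alpha}{(A_E-\rho(\alpha)B_E)f_\alpha}.
\end{equation}
Furthermore, for $h\in\HH$ let $\Psi_\alpha(S)=\ip h{(B_S+\alpha)f}^2$, where $f$ is a maximizer in (\ref{ratio}) with $\ip f{(B_S+\alpha)f}=1$. This function extends analytically to $\|S-\Sigma\|_\alpha<r$, where it is bounded by $4\ip h{(B+\alpha)h}$. Its derivative at $\Sigma$ is
\begin{equation}\label{der2}
2\ip h{\ell_\alpha}\Bigl\{\ip{h-\tfrac12\ip h{\ell_\alpha}f_\alpha}{B_Ef_\alpha}+\ip{g_\alpha}{(A_E-\rho(\alpha)B_E)f_\alpha}\Bigr\},
\end{equation}
where $\ell_\alpha=(B+\alpha)f_\alpha$ and $g_\alpha=J(\rho(\alpha)-V_\alpha)^+J^{-1}h$.
\end{theorem}

\begin{proof}
By (\ref{G}), $\ip g{V_\alpha g}\leq(\rho-\gamma)\|g\|^2$ on the hyperplane $B^{1/2}Jg\perp u$. The largest eigenvalue $\rho(\alpha)$ of $V_\alpha$ is thus simple, and lies at least $\gamma/2$ above the rest of the spectrum.

The maps $E\mapsto A_E$ and $E\mapsto B_E$ are contractions, $J$ commutes with the $\Pi_j$, and $\Sigma\leq2B$. Hence
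\begin{equation}\label{blocks}
\|JA_EJ\|,\ \|JB_EJ\|\leq2\|E\|_\alpha .
\end{equation}
It follows that $J(B_S+z)J=I+E_1$ and $JA_SJ=V_\alpha+E_2$, with $\|E_1\|\leq3r$ and $\|E_2\|\leq2r$. The operator $(B_S+z)^{-1}A_S$ is similar to $(I+E_1)^{-1}(V_\alpha+E_2)$, which is within $\gamma/10$ of $V_\alpha$. The Riesz projection $\mathcal R$ of the latter operator, for the circle of radius $\gamma/4$ about $\rho(\alpha)$, is therefore analytic, has rank one and has norm at most $2$. The enclosed eigenvalue is analytic and bounded by $2$.

For real $z$ and real self-adjoint $S$, this eigenvalue is the largest point of the spectrum and so equals (\ref{ratio}). If moreover $z=\alpha$, then $\Psi_\alpha(S)=\ip{J^{-1}h}{(I+E_1)\mathcal RJ^{-1}h}$, which provides the second extension. Differentiating $A_Sf=\rho(\alpha,S)(B_S+\alpha)f$ and $\ip f{(B_S+\alpha)f}=1$ gives (\ref{der}) and
\[
f'=-\tfrac12\ip{f_\alpha}{B_Ef_\alpha}f_\alpha+J(\rho(\alpha)-V_\alpha)^+J(A_E-\rho(\alpha)B_E)f_\alpha ,
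\]
from which (\ref{der2}) follows.
\end{proof}

At $S=\Sigma$, the continuation reaches much further, almost to the negative axis. For $z\in\mathbb C\setminus(-\infty,0]$, put $\omega(z)=\cos(\frac12\arg z)$. Taking the real part of $e^{-i\arg(z)/2}(\lambda+z)$ shows that
\begin{equation}\label{sector}
|\lambda+z|\geq\omega(z)(\lambda+|z|),\qquad\lambda\geq0 .
\end{equation}

\begin{theorem}\label{tA2}
There is $c_1>0$, depending only on $\gamma$, such that $\rho(\cdot)$ extends analytically to the open set $\mathcal D=\{z:\delta(|z|)<c_1\omega(z)^2\}$, and on this set
\[
|\rho(z)-\rho|\leq\frac{16\,\delta(|z|)}{\gamma^2\,\omega(z)}.
\]
\end{theorem}

\begin{proof}
Let $W=I-V/\rho+u\otimes u$. By (\ref{G}), $\gamma\leq W\leq2$ and $Wu=u$. Put $T=W^{1/2}BW^{1/2}$ and
\begin{align*}
R=R(z)&=B^{1/2}(B^{1/2}WB^{1/2}+z)^{-1}B^{1/2}=W^{-1/2}T(T+z)^{-1}W^{-1/2},\\
b(z)&=z\ip u{(T+z)^{-1}u}=1-\ip u{Ru}.
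\end{align*}
For $\alpha>0$, (\ref{close}) gives
\[
b(\alpha)=\min_f\bigl\{\|W^{1/2}(u-B^{1/2}f)\|^2+\alpha\|f\|^2\bigr\}\leq4\delta(\alpha)/\gamma .
\]
Note also that $Ru-u=-W^{-1/2}z(T+z)^{-1}u$ and $R^*=R(\bar z)$. The spectral theorem and (\ref{sector}) yield, with $\omega=\omega(z)$ and $\delta=\delta(|z|)$,
\begin{equation}\label{Rb}
\|R\|\leq\frac1{\gamma\omega},\qquad|b(z)|\leq\frac{4\delta}{\gamma\omega},\qquad\|Ru-u\|^2,\ \|R^*u-u\|^2\leq\frac{4\delta}{\gamma^2\omega^2}.
\end{equation}
For small $c_1$ and $z\in\mathcal D$, both $Ru$ and $R^*u$ are thus within $\gamma/12$ of $u$.

For complex $t$ with $|t|\leq t_0=\gamma^2\omega/32$, consider
\begin{align*}
F(z,t)&=\ip u{(I-tRV)^{-1}Ru}-1\\
&=-b(z)+t\ip{R^*u}{VRu}+t^2\ip{R^*u}{V(I-tRV)^{-1}RVRu}.
\end{align*}
The coefficient $\ip{R^*u}{VRu}$ is within $\gamma/4$ of $\rho$, and the last term has modulus at most $8|t|^2/(\gamma\omega)\leq\gamma|t|/4$. Hence
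\[
|F(z,t)+b(z)-\rho t|\leq\rho|t|/2 .
\]
By (\ref{Rb}), $|b(z)|<\rho t_0/2$ for small $c_1$. Rouch\'e's theorem shows that $F(z,\cdot)$ has exactly one zero $t(z)$ in $|t|<t_0$. This zero is simple, so it depends analytically on $z$, and $|t(z)|\leq2|b(z)|/\rho$. The function $\{1/\rho+t(z)\}^{-1}$ is therefore analytic on $\mathcal D$, and differs from $\rho$ by at most $2|t(z)|\leq16\delta/(\gamma^2\omega)$.

It remains to identify this function at real $z=\alpha\in\mathcal D$. Put $t=1/\rho(\alpha)-1/\rho$, so that $0\leq t\leq2\delta(\alpha)/\gamma^2<t_0$ for small $c_1$. With $g=B^{1/2}f_\alpha\neq0$, the equation $Af_\alpha=\rho(\alpha)(B+\alpha)f_\alpha$ reads
\[
(B^{1/2}WB^{1/2}+\alpha)f_\alpha=B^{1/2}(tVg+\ip ug\,u).
\]
Hence $g=\ip ug\,(I-tRV)^{-1}Ru$. This forces $\ip ug\neq0$ and $F(\alpha,t)=0$, so $t=t(\alpha)$.
\end{proof}

\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}\small

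Bickel, P.J. and Ritov, Y. (1988). Estimating integrated squared density derivatives: sharp best order of convergence estimates. \textit{Sankhy\=a Ser. A} \textbf{50} 381--393.

Chang, W. and Kuchibhotla, A.K. (2026). Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.

Cupidon, J., Gilliam, D.S., Eubank, R. and Ruymgaart, F. (2007). The delta method for analytic functions of random operators with application to functional data. \textit{Bernoulli} \textbf{13} 1179--1194.

Davidson, K.R. and Szarek, S.J. (2001). Local operator theory, random matrices and Banach spaces. In \textit{Handbook of the Geometry of Banach Spaces} \textbf{I} 317--366. North-Holland.

Fukumizu, K., Bach, F.R. and Gretton, A. (2007). Statistical consistency of kernel canonical correlation analysis. \textit{J. Mach. Learn. Res.} \textbf{8} 361--383.

Kato, T. (1966). \textit{Perturbation Theory for Linear Operators}. Springer.

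King, D.B. (2015). Regularized functional canonical correlation analysis for stochastic processes. arXiv:1502.02291.

Koltchinskii, V. and Li, M. (2023). Functional estimation in high-dimensional and infinite-dimensional models. arXiv:2310.16129.

Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. \textit{Adv. Neural Inf. Process. Syst.} \textbf{31}.

Laha, N., Huey, N., Coull, B. and Mukherjee, R. (2021). On statistical inference with high dimensional sparse CCA. arXiv:2109.11997.

Ledoux, M. and Talagrand, M. (1991). \textit{Probability in Banach Spaces}. Springer.

Lepski, O.V. (1990). On a problem of adaptive estimation in Gaussian white noise. \textit{Theory Probab. Appl.} \textbf{35} 454--466.

Leurgans, S.E., Moyeed, R.A. and Silverman, B.W. (1993). Canonical correlation analysis when the data are curves. \textit{J. Roy. Statist. Soc. Ser. B} \textbf{55} 725--740.

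Lian, H. (2014). Some asymptotic properties for functional canonical correlation analysis. \textit{J. Statist. Plann. Inference} \textbf{153} 1--10.

Lu, J. (2026). Optimal linear functional estimation for proportionally high-dimensional linear models. arXiv:2610.06875.

Oliveira, R.I. and Rico, Z.F. (2024). Improved covariance estimation: optimal robustness and sub-Gaussian guarantees under heavy tails. \textit{Ann. Statist.} \textbf{52} 1953--1977.

Tran, C. and Li, X. (2026). Inference for directions in canonical correlation analysis with partially paired data. arXiv:2610.27320.

Zhou, F., Li, P. and Zhang, C.-H. (2021). High-order statistical functional expansion and its application to some nonsmooth problems. arXiv:2112.15591.

Zhou, H., Lin, Z. and Yao, F. (2021). Intrinsic Wasserstein correlation analysis. arXiv:2105.15000.

\endgroup
\end{document}
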